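\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Two-Step Relaxation in a Finite-Dimensional Dynamic Percolation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster theories of glassy relaxation postulate a scaling form for the
distribution of dynamically correlated clusters. Here the clusters are derived
from a one-dimensional lattice gas with two competing kinds of free volume, and
the scaling form is proved. Any positive frustration makes the transition
discontinuous, with power-law singularities. If the relaxation time of a cluster
is a power of its size, the two-step decay can be computed exactly. It consists
of a critical law $t^{-a}$ towards an explicit plateau and a Kohlrausch decay
whose exponent is the von Schweidler exponent $b$. The viscosity exponent is
$\gamma=\kappa/a+\kappa/b$, with $\kappa$ fixed by the frustration. The mode
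coupling relation $\gamma=1/(2a)+1/(2b)$ is a special case. For $1/2<b<1$ the
exponents are unchanged when the rearrangements themselves create and destroy
the clusters.
\end{abstract}

\maketitle

\section{Introduction}

An ideal glass transition combines features of first and second order
transitions. The frozen fraction $f$ jumps from zero to a value $f_c$, and yet
there are time scales which diverge as powers of the distance $\epsilon$ to the
transition. This is the picture given by the mode coupling theory
(MCT)~\cite{got}. The relaxation function approaches the plateau $f_c$ as
$t^{-a}$ and leaves it as $-t^b$. It crosses the plateau at a time
$\tau_\beta\propto|\epsilon|^{-1/(2a)}$ and decays to zero on the scale
$\tau_\alpha\propto|\epsilon|^{-\gamma}$, with $\gamma=1/(2a)+1/(2b)$. In the
glass $f-f_c\propto|\epsilon|^{1/2}$.

V\'azquez and Sotolongo-Costa~\cite{vaz} proposed a geometrical explanation in
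terms of dynamically correlated clusters (DCC), which are formed as a
perturbation passes from particle to particle. They gave a cluster of size $s$ a
relaxation time $\tau_s\propto s$, and assumed percolation scaling for the
cluster numbers: $n_s\propto s^{-\tau}$, with a cutoff at
$|\epsilon|^{-1/\sigma}$. This yields a power law followed by a stretched
exponential. However, the weight of the large clusters vanishes at such a
transition, so there is no plateau. The term $1/(2b)$ is missing from $\gamma$,
and conventional percolation gives stretching exponents of at most $1/2$. They
suggested that frustration changes the cluster statistics.

Later work has removed some of these difficulties. The cluster approach accounts
for the continuous transition of the MCT~\cite{are}. De Candia, Fierro and
Coniglio~\cite{can} extended it to the discontinuous one. They obtained
$\gamma=\kappa/a+\kappa/b$, where $\kappa$ is the order parameter exponent, by
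assuming both the cluster distribution and the law of departure from the
plateau. On Bethe lattices the MCT scenario has been derived for the sizes of
minimal rearrangements~\cite{mon} and for facilitated dynamics~\cite{sel,per}.
In finite dimensions, jamming percolation has a discontinuous transition, but
its length scale diverges faster than any power~\cite{ton}. Conservative
one-dimensional models can freeze at a finite density~\cite{poz,wan,sha}, and
the transitions solved in Refs.~\cite{poz,wan} are continuous. We know of no
finite-dimensional model in which the jump, both power laws and both time scales
have been derived.

In this paper such a model is constructed and solved. Its local variables are
independent, and its DCC are the minimal rearrangements of a nearest-neighbor
lattice gas. A size dependent relaxation time is retained as the dynamical rule,
but no scaling hypothesis is made. The main results are the plateau
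(\ref{fc}), the cluster numbers (\ref{scal}), the $\beta$ relaxation laws
(\ref{crit}) and (\ref{beta}), the Kohlrausch law (\ref{kww}) and the viscosity
(\ref{eta}).

Section II defines the model and derives these formulas. It also treats the case
in which the clusters evolve with time. Section III compares the results with
the MCT and with earlier cluster models, and Section IV contains the
conclusions. We write $X\sim Y$ if $X/Y\to1$, and $X\asymp Y$ if $X/Y$ stays
between two positive constants. The constants $c,C>0$ may change from line to
line and do not depend on $\epsilon$, which is taken to be small.

\section{Dynamic percolation model}

\subsection{DCC relaxation time}

Consider a chain of cells $i\in\mathbb Z$. Each cell holds zero, one or two
units of each of two kinds of free volume. Let
$\mathbf v_i=(v_{i,1},v_{i,2})\in\{-1,0,1\}^2$ be the surplus over one unit of
each kind. In equilibrium the cells are independent, with
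\begin{equation}
P_\epsilon(\mathbf v)\propto\exp[\epsilon(v_1+v_2)-Uv_1v_2].
\label{gibbs}
\end{equation}
The liquid will correspond to $\epsilon>0$, the sign opposite to that of
Ref.~\cite{vaz}. A cell is \emph{soft} if $\mathbf v_i\ge0$ in both components.
For $U>0$ these two requirements compete, and we call $U$ the frustration.

An interval $[m,n]$ is a DCC if the free volume accumulated from its left end
never runs out,
\begin{equation}
\mathbf v_m+\dots+\mathbf v_j\ge0\qquad\text{for all }m\le j\le n .
\label{dcc}
\end{equation}
An initial segment of a DCC is a DCC, and so is the union of two adjacent DCC.
The clusters that end at the origin are described by
\begin{equation}
\mathcal A=\{s\ge1:[1-s,0]\text{ is a DCC}\},\qquad D=\min\mathcal A ,
\end{equation}
with $D=\infty$ if $\mathcal A$ is empty.

A \emph{rearrangement} of a DCC $[m,n]$ is a change of its contents which
conserves both totals and leaves it a DCC. We shall use the following property.

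(R) \emph{A rearrangement of $[m,n]$ can change whether $[k,0]$ is a DCC only if
$m<k\le n$, and only if $[m,0]$ is a DCC both before and after.}

For $k>n$ nothing changes in $[k,0]$. For $k\le m$, the partial sums from $k$
that end outside $[m,n]$ are unchanged, and those that end inside are never
smaller than the sum over $[k,m-1]$. Finally, if $m<k\le n$ and $[k,0]$ is a DCC
before or after, then so is its union with $[m,k-1]$. This proves (R).

Now allow only rearrangements of two adjacent cells, which defines a
nearest-neighbor lattice gas. By (R), if $D>s$ the origin cannot be made soft
without using cells to the left of $1-s$. Conversely, every cell of a DCC can be
made soft by moves inside it. Suppose that $m,\dots,j$ are already soft. By
(\ref{dcc}) they hold a spare unit of each kind that cell $j+1$ lacks. These
units can be carried through the soft cells to $j$, and one more move makes
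$j+1$ soft. Thus $D$ is the size of the minimal rearrangement that softens the
origin, a notion used on Bethe lattices in Ref.~\cite{mon}. The frozen fraction
and the cluster numbers are
\begin{equation}
f=P_\epsilon(D=\infty),\qquad sn_s=g_s=P_\epsilon(D=s).
\end{equation}

We let a perturbation cross a DCC of size $s$ at the rate $1/\tau_s$, with
\begin{equation}
\tau_s=s^x,\qquad x>1,\qquad b=1/x .
\label{taus}
\end{equation}
Precisely, for each cell $m$ and each $s\ge1$ there is a Poisson clock of rate
$k_s=1/\tau_s-1/\tau_{s+1}$. When it rings, the longest DCC that starts at $m$
and has at most $s$ cells relaxes, if there is one. The relaxation function
$\phi(t)$ is the probability that the origin has not belonged to a relaxing
cluster up to time $t$. Until Sec.~\ref{sec:ev} the $\mathbf v_i$ are kept
fixed, so that
\begin{equation}
\phi(t)=\langle e^{-tV}\rangle_\epsilon ,\qquad V=\sum_{s\in\mathcal A}s^{-x}.
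\label{phi}
\end{equation}
Keeping only the term $s=D$ gives a superposition of the form used in
Ref.~\cite{vaz}.

\subsection{Cluster numbers}

Let $E_s$ be the event that $[1,s]$ is a DCC, and let $q_s=P_\epsilon(E_s)$,
with $q_0=1$. The sequence $q_s$ is nonincreasing and $g_s\le q_s$. If
$s\in\mathcal A$ and $s'>s$, then $s'\in\mathcal A$ exactly when $[1-s',-s]$ is
a DCC, and this involves new cells only. Hence $\mathcal A$ is a renewal
process, as is familiar for ladder epochs of planar walks~\cite{gre,god}. Its
gaps are independent and distributed as $D$. The generating functions
$\hat g(z)=\sum g_sz^s$ and $\hat q(z)=\sum q_sz^s$ therefore obey~\cite{fel}
\begin{equation}
1-\hat g(z)=\frac1{\hat q(z)},\qquad \frac1f=\sum_{s\ge0}q_s .
\label{ren}
\end{equation}

\subsubsection{The transition point}

Put $\mathbf S_n=\mathbf v_1+\dots+\mathbf v_n$, $\Sigma_n=S_{n,1}+S_{n,2}$ and
$\Delta_n=S_{n,1}-S_{n,2}$. Then $E_n$ means that $|\Delta_j|\le\Sigma_j$ for
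all $j\le n$. At $\epsilon=0$ the steps of $\Sigma$ and $\Delta$ are centered
and uncorrelated, with respective variances
$\rho_\pm^2=(4+8e^{\mp U})/(5+4\cosh U)$. On $E_n$ the complex variable
$\zeta_n=(\Sigma_n/\rho_++i\Delta_n/\rho_-)/\sqrt n$ lies in the wedge
$\mathcal W=\{|\arg\zeta|\le\pi/(4\theta)\}$, where
\begin{equation}
\tan^2\frac{\pi}{4\theta}=\frac{1+2e^{-U}}{1+2e^{U}},\qquad\theta>\frac12 .
\label{theta}
\end{equation}
The exponent $\theta$ increases with $U$ and equals $1$ at $U=0$.

We use two theorems of Denisov and Wachtel~\cite{den}. Take a planar walk with
bounded centered steps and identity covariance, started inside a convex wedge of
opening $\pi/(2\theta)$. Suppose that it can move arbitrarily far along the axis
without leaving the wedge. Then its probability of staying inside for $n$ steps
is asymptotic to $An^{-\theta}$ with $A>0$. Conditioned on this event, its
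position divided by $\sqrt n$ converges in law, with a density proportional to
the Gaussian times the positive harmonic function that vanishes on the sides of
the wedge. Here $E_n$ is the event that $(1,1)+\mathbf S_j$ stays in the open
quadrant, and the step $(1,1)$ is allowed. Denoting $\epsilon=0$ by a
superscript, we have
\begin{equation}
q_n^0\sim An^{-\theta},\qquad
P_0(\zeta_n\in d^2\zeta\,|\,E_n)\to
\frac{\mathrm{Re}(\zeta^{2\theta})\,e^{-|\zeta|^2/2}}{2^\theta\Gamma(\theta)}\,
d^2\zeta\quad\text{on }\mathcal W .
\label{dw}
\end{equation}

We also need a tail bound. Let $n_j=\lfloor n2^{-j}\rfloor$ and $u\ge1$. If
$\Sigma_n>u\sqrt n$, then some increment $\Sigma_{n_{j-1}}-\Sigma_{n_j}$ with
$j\ge1$ exceeds $(2^{1/4}-1)2^{-j/4}u\sqrt n$. By Hoeffding's inequality this
has probability at most $\exp(-cu^22^{j/2})$. The increment is independent of
$E_{n_j}$, whose probability is at most $C2^{j\theta}n^{-\theta}$. Summing over
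$j$,
\begin{equation}
P_0(\Sigma_n>u\sqrt n\,|\,E_n)\le Ce^{-cu^2}.
\label{tail}
\end{equation}

For $U\le0$ the sum of the $q_n^0$ diverges. By (\ref{ren}) and Fatou's lemma,
$f\to0$ as $\epsilon\to0$, so the transition is continuous. \emph{From now on
$U>0$}, that is, $\theta>1$.

At $\epsilon=0$ the process $(1+S_{n,1})(1+S_{n,2})-n\langle v_1v_2\rangle_0$ is
a martingale. The product vanishes when $E_n$ first fails, since each component
moves by at most one. Stopping there, as in the classical calculation of mean
exit times~\cite{kle}, gives
\[
1=\big\langle(1+S_{n,1})(1+S_{n,2});E_n\big\rangle_0
-\langle v_1v_2\rangle_0\sum_{j<n}q_j^0 .
\]
The first term is $O(n^{1-\theta})$ by (\ref{tail}). Letting $n\to\infty$ and
using (\ref{ren}), we find the frozen fraction at the transition,
\begin{equation}
f_c=-\langle v_1v_2\rangle_0=\frac{4\sinh U}{5+4\cosh U}>0 .
\label{fc}
\end{equation}

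\subsubsection{The scaling form}

On the first $n$ cells the density of $P_\epsilon$ with respect to $P_0$ is
$\exp(\epsilon\Sigma_n-n\Lambda)$, where
$0\le\Lambda=\rho_+^2\epsilon^2/2+O(\epsilon^4)$. This introduces the length
\begin{equation}
\xi=(\rho_+\epsilon)^{-2}.
\end{equation}
Let $n\to\infty$ with $n/\xi\to r\in[0,\infty)$. By (\ref{tail}) the density is
uniformly integrable given $E_n$, so (\ref{dw}) yields
\begin{equation}
q_n\sim An^{-\theta}h_\pm(r),\qquad
h_\pm(r)=\frac1{2^\theta\Gamma(\theta)}\int_{\mathcal W}
\mathrm{Re}(\zeta^{2\theta})\,e^{-|\zeta\mp\sqrt r|^2/2}\,d^2\zeta ,
\label{h}
\end{equation}
where $\pm$ is the sign of $\epsilon$. These functions are positive, and
$h_\pm(0)=1$. In the glass $h_-(r)\le e^{-r/2}$. In the liquid
$h_+(r)\sim h_\infty r^\theta$ for large $r$, with
$h_\infty=2\pi/[2^\theta\Gamma(\theta)]$.

The event $D=n$ depends on $n$ cells and implies that they form a DCC. Applying
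$|e^y-1|\le|y|e^{|y|}$ to the density, and using (\ref{tail}) and the
monotonicity of $q_n$, we obtain
\begin{equation}
|g_n-g_n^0|\le Cn^{-\theta}(n/\xi)^{1/2}\quad(n\le\xi),\qquad
q_n\le C(n^{-\theta}+\xi^{-\theta})\quad(n\ge1).
\label{bounds}
\end{equation}
For $\epsilon<0$ the density is at most $1$ on $E_n$, so $q_n\le q_n^0$.

To pass from $q_s$ to $g_s$ we need a reverse renewal theorem that is uniform in
$\epsilon$ (for a fixed process see Ref.~\cite{ale}). Let $c_j$ be the
coefficients of $(1-\hat g)^2$. Differentiating (\ref{ren}) gives
\[
sg_s=\sum_{j=0}^{s-1}c_j\,(s-j)\,q_{s-j}.
\]
Let $s\to\infty$ with $s/\xi$ bounded. For $1\le j\le s$ we have
$|c_j|\le2g_j+2q_{\lceil j/2\rceil}\le Cj^{-\theta}$. The terms with $j>s/2$ thus
add up to at most $Cs^{-\theta}\sum_{k\le s}k^{1-\theta}=o(sq_s)$. For $j\le s/2$
the ratio $(s-j)q_{s-j}/(sq_s)$ is bounded, and it tends to $1$ at fixed $j$.
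Dominated convergence gives $g_s/q_s\to\sum_jc_j^0=f_c^2$. Therefore
\begin{equation}
n_s\sim Af_c^2\,s^{-(1+\theta)}\,h_\pm(s/\xi).
\label{scal}
\end{equation}
This is the scaling hypothesis, with $\tau=1+\theta$ and $\sigma=1/2$. In the
glass the scaling function is a cutoff. In the liquid it grows, and $sn_s$
levels off for $s\gg\xi$.

\subsubsection{Large clusters in the liquid}

Let $\epsilon>0$ and $\delta=\lim_nq_n$. Each component of $\mathbf S$ steps up
and down with probabilities
$p_\pm\propto e^{\pm\epsilon}[1+2\cosh(\epsilon\mp U)]$, and
$\lambda=(p_-/p_+)^{1/2}\le e^{-c\epsilon}$. From height $S\ge0$ it ever becomes
negative with probability $\lambda^{2S+2}\le\lambda^S$. Since
$\langle\lambda^{v_1}\rangle_\epsilon=1-(\sqrt{p_+}-\sqrt{p_-})^2$,
\begin{equation}
0\le q_n-\delta\le
\big\langle\lambda^{S_{n,1}}+\lambda^{S_{n,2}};E_n\big\rangle_\epsilon
\le2e^{-cn/\xi}.
\label{ruin}
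\end{equation}
Take $n=\lfloor r\xi\rfloor$ and $\epsilon\to0$. The law of $\zeta_n$ given $E_n$
tends to the normalized integrand of $h_+(r)$. For large $r$ this law is
concentrated within a distance of order one from $\sqrt r$, where both
components of $\epsilon\mathbf S_n$ are $r/2+O(\sqrt r)$. The second inequality
in (\ref{ruin}) then shows that $\delta/q_n\to1$ when first $\epsilon\to0$ and
then $r\to\infty$. With (\ref{h}),
\begin{equation}
\delta\sim Ah_\infty\xi^{-\theta}\propto\epsilon^{2\theta}.
\label{delta}
\end{equation}
In particular $\sum q_n=\infty$, so $f=0$ in the liquid and the transition is
discontinuous.

Write $\hat q(z)=\delta/(1-z)+R(z)$, with $R(z)=\sum_n(q_n-\delta)z^n$. For fixed
$K$ we claim that $R(z)\to1/f_c$ uniformly in $|z-1|\le K\delta$. Since
$\theta>1$, we have $\delta\xi\ln\xi\to0$. For $C$ large, the terms with
$n>C\xi\ln\xi$ are negligible by (\ref{ruin}). In the remaining terms $z^n\to1$
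uniformly, and by (\ref{bounds}) those with $n>J$ contribute at most
$CJ^{1-\theta}+o(1)$. The claim follows on letting $J\to\infty$.

Equation (\ref{ren}) now reads $1-\hat g(z)=(1-z)/[\delta+(1-z)R(z)]$. The right
side is analytic near the real segment $[0,1+f_c\delta/2]$, on which the
denominator is positive. Since $g_s\ge0$, Pringsheim's theorem shows that the
series $\hat g$ converges on this segment. Substituting $z=e^{-u\delta}$ with
$u\ge-f_c/3$, and then applying Markov's inequality, we obtain
\begin{equation}
\langle e^{-u\delta D}\rangle_\epsilon\to1-f_c+f_c\,\frac{f_c}{f_c+u},\qquad
P_\epsilon(D>s)\le Ce^{-c\delta s}.
\label{large}
\end{equation}
Thus $\delta D$ converges in law. With probability $1-f_c$ the limit is zero,
and otherwise it is exponential with rate $f_c$. A finite fraction of the liquid
needs clusters of size $1/\delta\gg\xi$ in order to relax.

\subsection{Relaxation dynamics}

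Given $D=s$, the rate $V$ is distributed as
$V_s=s^{-x}+\sum_{j\in\mathcal A}(s+j)^{-x}$, by the renewal property. At
$\epsilon=0$ the number $N=1+|\mathcal A|$ is geometric,
$P(N=j)=f_c(1-f_c)^{j-1}$. By (\ref{bounds}), the terms with $j>J$ contribute to
$\langle s^xV_s\rangle$ at most $C(J^{1-\theta}+s\xi^{-\theta})$. It follows that
\begin{equation}
s^xV_s\to N\text{ in law}\quad(s\to\infty,\ s/\xi\text{ bounded}),\qquad
\langle V_s\rangle\le Cs^{-x}\quad(s\le\xi^\theta).
\label{Vs}
\end{equation}
Also $V_s\ge s^{-x}$, and $V_s$ decreases with $s$. Since $\sum g_s^0=1-f_c$,
Eq.~(\ref{phi}) can be written as
\begin{equation}
\phi(t)-f_c=\sum_{s\ge1}\big[g_s^0-g_s\langle1-e^{-tV_s}\rangle\big].
\label{sum}
\end{equation}
We shall express the results through
\begin{equation}
a=\frac{\theta-1}{x},\qquad\kappa=2(\theta-1),\qquad
W(u)=1-\langle e^{-uN}\rangle=\frac{1-e^{-u}}{1-(1-f_c)e^{-u}} .
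\end{equation}

\subsubsection{$\beta$ relaxation}

At $\epsilon=0$ the sum (\ref{sum}) is $\sum_sg_s^0\langle e^{-tV_s}\rangle$. Its
terms are bounded by $Cs^{-\theta}e^{-t/s^x}$. Putting $s=rt^b$ and using
(\ref{scal}) and (\ref{Vs}), dominated convergence gives the critical decay
\begin{equation}
\phi(t)-f_c\sim Af_c^2t^{-a}\int_0^\infty r^{-\theta}\langle e^{-N/r^x}\rangle\,dr
=Af_c^2\,b\,\Gamma(a)\langle N^{-a}\rangle\,t^{-a}.
\label{crit}
\end{equation}

In the rest of this subsection we assume $\theta<3/2$, that is,
$e^U<(1+\sqrt{13})/2$. This is the range $\kappa<1$, in which a term
$|\epsilon|^\kappa$ dominates terms linear in $\epsilon$. Put $t=y\xi^x$ and
$s=r\xi$, and let $\epsilon\to0$ at fixed $y>0$. By (\ref{scal}) and (\ref{Vs}),
the summand of (\ref{sum}) multiplied by $\xi^\theta$ tends to
$Af_c^2r^{-\theta}[1-h_\pm(r)W(y/r^x)]$. By (\ref{bounds}) and (\ref{Vs}) its
modulus is at most
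\[
C\big(r^{1/2-\theta}+r^{-\theta}e^{-y/r^x}\big)\quad(r\le1),\qquad
C\big(r^{-\theta}+yr^{-x}\big)\quad(1<r\le\xi^{\theta-1}).
\]
These bounds are integrable. For $s>\xi^\theta$ we use $\sum g_s\le1$ and
$\langle V_s\rangle\le C\xi^{-\theta x}$. These terms of (\ref{sum}) add up to at
most $C\xi^{\theta(1-\theta)}+Cy\xi^{x(1-\theta)}=o(\xi^{1-\theta})$. We arrive at
the first scaling law,
\begin{equation}
\phi(y\tau_\beta)-f_c=Af_c^2\,|\rho_+\epsilon|^\kappa\,[G_\pm(y)+o(1)],\qquad
G_\pm(y)=\int_0^\infty\frac{1-h_\pm(r)W(y/r^x)}{r^\theta}\,dr ,
\label{beta}
\end{equation}
where $\tau_\beta=\xi^x\propto|\epsilon|^{-\kappa/a}$.

To find the limits of $G_\pm$, write $1-h_\pm W=(1-W)+(1-h_\pm)W$. The first part
contributes exactly $b\Gamma(a)\langle N^{-a}\rangle y^{-a}$. The second vanishes
as $y\to0$, so the critical decay is recovered on both sides. In the liquid
$r^{-\theta}(h_+-1)\to h_\infty$ for large $r$, which gives the von Schweidler
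law
\begin{equation}
G_+(y)\sim-h_\infty By^b\quad(y\to\infty),\qquad
B=\int_0^\infty W(r^{-x})\,dr=\Gamma(1-b)\langle N^b\rangle .
\label{vs}
\end{equation}
In the glass $g_s\le q_s^0$, so the derivation of (\ref{beta}) also applies at
$t=\infty$. Hence
\begin{equation}
f-f_c\sim Af_c^2\,|\rho_+\epsilon|^\kappa\int_0^\infty r^{-\theta}[1-h_-(r)]\,dr ,
\label{cusp}
\end{equation}
and the integral is finite and positive.

The loss spectrum of the liquid is
$\chi''(\omega)=\omega\int_0^\infty\phi(t)\cos\omega t\,dt
=\langle\omega V/(\omega^2+V^2)\rangle$. The averaged quantity is at most
$\min(\omega/V,V/\omega)$. Using the first bound for $s\le\xi$ and the second for
$s>\xi$, the same passage to the limit gives
\begin{equation}
\chi''(\Omega/\tau_\beta)\sim Af_c^2(\rho_+\epsilon)^\kappa
\int_0^\infty\frac{h_+(r)}{r^\theta}
\Big\langle\frac{\Omega Nr^x}{\Omega^2r^{2x}+N^2}\Big\rangle dr .
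\end{equation}
The convergence is locally uniform in $\Omega>0$, because
$|d\ln\chi''/d\ln\omega|\le1$. Since $r^{-\theta}h_+(r)\asymp r^{-\theta}+1$, the
integral is $\asymp\Omega^a+\Omega^{-b}$. The spectrum therefore has a minimum,
with
\begin{equation}
\omega_{\min}\asymp\epsilon^{\kappa/a},\qquad\chi''_{\min}\asymp\epsilon^\kappa .
\label{min}
\end{equation}

\subsubsection{$\alpha$ relaxation}

We return to arbitrary $U>0$ and let $\epsilon\to0^+$. If $s_1<s_2<\dots$ are the
points of $\mathcal A$, then $\delta^{-x}V=\sum_i(\delta s_i)^{-x}$. The gaps are
independent, so by (\ref{large}) the first $J$ points $\delta s_i$ converge
jointly in law. The remaining terms can be neglected as $J\to\infty$. Indeed, by
(\ref{bounds}) and (\ref{delta}) the points with $\delta s_i>K$ contribute at
most $CK^{1-x}$ on average. For fixed $K$, the limiting probability that
$\delta s_J\le K$ vanishes as $J\to\infty$.

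In the limit the first point is at zero with probability $1-f_c$, and then the
sum is infinite. Otherwise the points form a Poisson process of intensity $f_c$,
with independent multiplicities distributed as $N$. The Laplace functional of
this process gives
\[
\phi(u\delta^{-x})\to f_c\exp\Big[-f_c\int_0^\infty W(u/r^x)\,dr\Big]
=f_c\exp(-Bf_cu^b).
\]
This is the second scaling law. For every $y>0$,
\begin{equation}
\phi(y\tau_\alpha)\to f_c\exp(-y^b),\qquad
\tau_\alpha=(Bf_c\delta)^{-x}\propto\epsilon^{-2\theta x}.
\label{kww}
\end{equation}
The whole $\alpha$ process follows the Kohlrausch law. Its initial decay agrees
with (\ref{beta}) and (\ref{vs}), including the amplitude.

\subsubsection{Static viscosity}

The viscosity is $\eta=G\int_0^\infty\phi\,dt$, where $G$ is an elastic modulus.
For any $s$ we have $\phi(t)\le P_\epsilon(D>s)+e^{-t/s^x}$. Choosing
$\delta s=y^{1/(1+x)}$ and using (\ref{large}) gives
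$\phi(y\tau_\alpha)\le C\exp(-cy^{1/(1+x)})$. The limit (\ref{kww}) may thus be
integrated:
\begin{equation}
\eta\sim Gf_c\Gamma(1+x)\,\tau_\alpha\propto\epsilon^{-\gamma},\qquad
\gamma=2\theta x=\frac\kappa a+\frac\kappa b .
\label{eta}
\end{equation}
With the rule of Ref.~\cite{vaz}, one cluster per particle and $\tau_s=s$, one
finds $\eta=G\hat g'(1)=G/\delta$. This is the same exponent with $x=1$.

\subsection{Evolving clusters}
\label{sec:ev}

We now let a relaxing DCC rearrange. Its contents are redrawn from
(\ref{gibbs}), conditioned on their totals and on forming a DCC. Clusters are
then created and destroyed in the course of time.

This process is well defined because $\sum sk_s<\infty$. In a finite time,
infinitely many bonds on each side lie within the range of no ringing clock, and
the chain splits into finite pieces. The redrawing does not change the interval
selected by the clock, since the test at the next cell involves only the totals.
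Each update is therefore a conditional expectation, and the dynamics obeys
detailed balance with respect to (\ref{gibbs}). The same is true if all updates
of clusters containing the origin are suppressed. Let $\mathcal L$ be the
generator of this last process. The relaxation function is
$\phi_{\rm ev}(t)=\langle1,e^{-tH}1\rangle$, where $H=V-\mathcal L\ge0$.

\subsubsection{Cluster moves}

By the Feynman--Kac formula, $\phi_{\rm ev}$ is the average of
$\exp(-\int_0^tV\,dt')$ over the stationary process generated by $\mathcal L$.
Jensen's inequality for the time average gives $\phi_{\rm ev}\le\phi$.

For a lower bound, let $F$ be the function of $D$ which is $0$ for $D\le L$, is
$1$ for $D\ge2L$, and is linear in between. Since $0\le F\le1$,
\[
\phi_{\rm ev}(t)\ge\langle F,e^{-tH}F\rangle
\ge\langle F^2\rangle-t\langle F,HF\rangle .
\]
We have $\langle VF^2\rangle\le\sum_{n>L}q_nn^{-x}\le Cq_LL^{1-x}$. By (R), a
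clock of range $s$ at the cell $1-n$ can change $D$ only if $n\in\mathcal A$, and
then the old and new values of $D$ both lie in $(n-s,n]$. So $F$ changes only if
$L<n<2L+s$, and by at most $\min(1,s/L)$. Consequently
\[
-\langle F,\mathcal LF\rangle\le\tfrac12\,q_L\sum_sk_s(L+s)\min(1,s/L)^2 .
\]
As $k_s\le xs^{-x-1}$, this is at most $Cq_LL^{1-x}$ when $x<2$. Thus, for
$1/2<b<1$ and every integer $L\ge1$,
\begin{equation}
P_\epsilon(D>2L)-Ct\,q_LL^{1-x}\le\phi_{\rm ev}(t)\le\phi(t).
\label{sand}
\end{equation}

These bounds fix the exponents. Letting $L\to\infty$ shows that
$\phi_{\rm ev}(\infty)=f$. At $\epsilon=0$, Eq.~(\ref{scal}) gives
$P_0(D>2L)-f_c\ge cL^{1-\theta}$. Choosing $L=\lceil(Kt)^b\rceil$ with $K$ a large
constant, we get
\begin{equation}
\phi_{\rm ev}(t)-f_c\asymp t^{-a}\qquad(\epsilon=0,\ t\to\infty).
\end{equation}
For $\theta<3/2$, Eq.~(\ref{bounds}) shows that this lower bound persists up to
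$t=c\tau_\beta$. In the liquid $\phi<f_c$ at $t=C\tau_\beta$, so $\phi_{\rm ev}$
crosses the plateau at a time $\asymp\tau_\beta$. Finally take $t=y\tau_\alpha$
and $L=\lceil t^b\rceil$. Equations (\ref{large}) and (\ref{kww}) give, as
$\epsilon\to0^+$,
\begin{equation}
f_c-Cy^b-o(1)\le\phi_{\rm ev}(y\tau_\alpha)\le f_ce^{-y^b}+o(1).
\end{equation}
The von Schweidler exponent is again $b$, and $\eta\asymp\tau_\alpha$. Hence the
evolution of the clusters leaves $f_c$, $a$, $b$, $\kappa$ and $\gamma$
unchanged.

\subsubsection{Nearest-neighbor moves}

The plateau does not depend on the rule (\ref{taus}). To see this, take $k_2=1$
and all other $k_s=0$, and call the relaxation function $\phi_{\rm nn}$. The
origin can then relax only when $D\le2$.

By (R) the event $D=\infty$ is conserved. If instead $D\le s$ initially, this
event recurs at infinitely many integer times, by Poincar\'e's theorem. Each
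time, there is a probability bounded away from zero that the moves of Sec.~II\,A
take place and the origin relaxes within unit time. Hence
$\phi_{\rm nn}(\infty)=f$.

Now let $L=4^j\le\xi<4^{j+1}$. Divide $\{1,\dots,L\}$ into $2^j$ blocks of length
$2^j$, and call a block occupied if it meets $\mathcal A$. By (R), a point $n$
can enter or leave $\mathcal A$ only while $n+1\in\mathcal A$. So a block other
than the last can change its state only while the next one is occupied. This is
the constraint of the East model. Under it, starting from empty sites and with at
most $j$ of them occupied at any time, one cannot get farther than $2^j-1$ sites
from the unconstrained end~\cite{sol,chu}. To pass from $D>L$ to $D\le2$, the
system must therefore visit the set $M$ of configurations with at least $j+1$
occupied blocks.

In such a configuration, take one point from every second occupied block. This
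gives $\lceil j/2\rceil$ points of $\mathcal A$, separated from zero and from
each other by more than $2^j$. For large $j$, the renewal property and
(\ref{bounds}) give
\[
P_\epsilon(M)\le\Big(\sum_{2^j<n\le L}q_n\Big)^{\lceil j/2\rceil}\le e^{-cj^2}.
\]
At most $L+1$ clocks affect $M$, so by stationarity
\[
\phi_{\rm nn}(t)\ge P_\epsilon(D>L)-[1+(L+1)t]\,e^{-cj^2}.
\]
By (\ref{bounds}) the first term tends to $f_c$ as $\epsilon\to0$. In the other
direction, $\phi_{\rm nn}$ decreases with $t$, is continuous in $\epsilon$ at
fixed $t$, and tends to $f_c$ at $\epsilon=0$. We conclude that
\begin{equation}
\phi_{\rm nn}(t)\to f_c\qquad\text{as }\epsilon\to0
\text{ with }1\ll t\le\exp(c\ln^2|\epsilon|).
\label{nn}
\end{equation}
The strictly local lattice gas thus has a discontinuous ideal glass transition,
and its liquid relaxes in two steps. Without the collective moves, the second
step is slower than any power of $1/\epsilon$.

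\section{Discussion}

Equations (\ref{beta})--(\ref{eta}) have the form of the MCT scaling laws, with
$\kappa$ in place of $1/2$. The value $\kappa=1/2$ corresponds to $\theta=5/4$.
Since $\tan^2(\pi/5)=5-2\sqrt5$, Eq.~(\ref{theta}) places it at
$e^U=(1+\sqrt5)/2$. There $f_c=2/(5+2\sqrt5)$ and $\tau=9/4$, and
\begin{equation}
f-f_c\asymp|\epsilon|^{1/2},\quad
\chi''_{\min}\asymp\epsilon^{1/2},\quad
\omega_{\min}\asymp\epsilon^{1/(2a)},\quad
\gamma=\frac1{2a}+\frac1{2b}.
\end{equation}
In Ref.~\cite{vaz} the corresponding special case gave $\gamma=1/(2a)$. The
missing term comes from the second length, $1/\delta\asymp\xi^\theta$, which a
distribution with a single cutoff does not contain. For general $\kappa$,
Eq.~(\ref{eta}) proves in this model the relation that de Candia, Fierro and
Coniglio obtained by a matching argument~\cite{can}.

The model also bears on the role proposed for frustration in Ref.~\cite{vaz},
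although frustration here means competing local requirements and not frustrated
loops. It does raise the exponent $\tau=1+\theta$, as was suggested there. It
does not act by sharpening the cutoff, since in the liquid there is no cutoff at
$\xi$. The stretching exponent equals $b$ and can take any value in $(0,1)$.

Two of the mechanisms involved are known from other settings. Renewal structures
with a tail of finite mean give mixed order transitions in the Poland--Scheraga
model and in related chains~\cite{pol,fis,bar}. Those are thermodynamic
transitions, whereas the free energy of (\ref{gibbs}) is analytic. Parallel
relaxation by randomly placed centers gives a Kohlrausch law, as in F\"orster's
direct transfer model~\cite{kla}. Here the centers and their density
$\propto\epsilon^{2\theta}$ are produced by the transition itself. The
description of frozen regions by a walk that must stay positive is taken from
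models with a single species~\cite{poz,wan}. The second species replaces the
half line by a wedge, and frustration narrows the wedge until the mean exit time
is finite.

The results extend to $d$ dimensions if each cell of $\mathbb Z^d$ carries an
independent pair $\mathbf v$ for each axis, so that the DCC are straight strings.
The relaxation function is then $\phi^d$, with plateau $f_c^d$, the same
exponents and the same Kohlrausch form. This is a product of chains and does not
describe compact or branched clusters.

There are other limitations. The power laws in time rest on the rule
(\ref{taus}), as (\ref{nn}) shows. For evolving clusters we have obtained the
exponents but not the scaling functions. We have treated only the symmetric case,
in which both kinds of free volume reach their threshold together. Finally, the
model gives $a/b=\kappa/2$ in place of the Gamma function relation between $a$
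and $b$ of the MCT.

\section{Conclusions}

We have derived the dynamically correlated clusters of a lattice gas from its
local constraint, and proved the scaling hypothesis for them with explicit
scaling functions. Frustration turns the continuous freezing transition into a
discontinuous one. The liquid then has two diverging cluster sizes,
$\epsilon^{-2}$ and $\epsilon^{-2\theta}$.

With a size dependent relaxation time these two sizes produce the $\beta$ and
$\alpha$ processes. The plateau, both power laws, the Kohlrausch function and the
relation $\gamma=\kappa/a+\kappa/b$ follow without further assumptions. A cluster
model in finite dimensions can therefore have the two-step scaling structure of
the MCT.

\end{document}
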